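# The Second-Order Term in Column-Based Low-Rank Matrix Reconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Guruswami and Sinop showed that every real matrix has $\lceil k/\varepsilon\rceil+k-1$ columns whose span approximates it, in squared Frobenius norm, within a factor $1+\varepsilon$ of the best rank-$k$ approximation. They also showed that $k/\varepsilon$ columns are necessary. We prove that for all $k\ge2$ and $0<\varepsilon\le1$, the optimal number of columns is
$$\left\lceil k/\varepsilon+\Theta(\min\{k,\varepsilon k^2\})\right\rceil .$$
The additive term is asymptotic to $k$ exactly when $\varepsilon k\to\infty$. When $\varepsilon$ is below a small constant times $k^{-2}$ and $k/\varepsilon$ is an integer, the optimal number is exactly $k/\varepsilon+1$. For $r$ above a constant times $k^2$, a deterministic polynomial-time algorithm finds $r$ columns, and a rank-$k$ matrix in their span, with ratio $1+k/r+O(k^4/r^3)$. The order of the last term is optimal.

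## 1 Introduction

Let $X\in\mathbb R^{m\times n}$, and let $X_{(k)}$ be its best rank-$k$ approximation. For a set $C$ of columns, write $X_C^\Pi$ for the orthogonal projection onto their span, and $X_C^\perp=I-X_C^\Pi$. The worst-case cost of using $r\ge k$ columns in place of $k$ singular vectors is
$$\rho(k,r)=\sup_X\ \min_{|C|\le r}\frac{\|X-X_C^\Pi X\|_F^2}{\|X-X_{(k)}\|_F^2},$$
where $X$ ranges over real matrices of all sizes with rank greater than $k$.

The main theorem of Guruswami and Sinop [8] gives
$$1+\frac kr\le\rho(k,r)\le1+\frac{k}{r-k+1}.$$
It is convenient to define the *deficiency* $D(k,r)$ by
$$\rho(k,r)=1+\frac{k}{r-D(k,r)},$$
so that their theorem reads $0\le D(k,r)\le k-1$. This settles $k=1$. For larger $k$, it leaves a gap of $k-1$ columns.

Our two main theorems improve both bounds. Together they show that
$$D(k,r)=\Theta\big(\min\{k,\ k^3/r\}\big)\qquad\text{for all }r\ge k\ge2.\tag{1.1}$$

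**Theorem 1.1.** *There is an absolute constant $c>0$ such that for all $k\ge2$ and $r\ge3k$, every real matrix $X$ has a set $C$ of at most $r$ columns with*
$$\|X-X_C^\Pi X\|_F^2\le\left(1+\frac{k}{r-\dfrac{k-1}{1+cr/k^2}}\right)\|X-X_{(k)}\|_F^2 .\tag{1.2}$$
*For $r\ge k^2/c$, this ratio is $1+k/r+O(k^4/r^3)$, and it is achieved by a matrix of rank at most $k$ in the span of the chosen columns. In that range, given the SVD of $X$, the columns and the matrix can be found deterministically with polynomially many arithmetic operations.*

Setting $c=0$ in (1.2) gives the bound of [8].

**Theorem 1.2.** *For all $r\ge k\ge2$,*
$$\rho(k,r)\ge1+\frac kr+\frac1{768}\min\left\{\frac{k^2}{r^2},\frac{k^4}{r^3}\right\}.\tag{1.3}$$
*Moreover, for each $\eta>0$ there is $c_\eta>0$ such that $D(k,r)\ge(1-\eta)k$ whenever $k\le r\le c_\eta k^2$.*

Let $r(k,\varepsilon)$ be the least $r\ge k$ with $\rho(k,r)\le1+\varepsilon$.

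**Corollary 1.3.** *There are absolute constants $c_1,c_2>0$ such that for all $k\ge2$ and $0<\varepsilon\le1$,*
$$\frac k\varepsilon+c_1\min\{k,\varepsilon k^2\}\le r(k,\varepsilon)\le\left\lceil\frac k\varepsilon+c_2\min\{k,\varepsilon k^2\}\right\rceil .$$
*In particular, $r(k,\varepsilon)=k/\varepsilon+1$ if $k/\varepsilon$ is an integer and $\varepsilon\le1/(c_2k^2)$. As $k\to\infty$, we have $r(k,\varepsilon)=k/\varepsilon+(1+o(1))k$ if and only if $\varepsilon k\to\infty$.*

We do not determine the constant in the additive term when $\varepsilon=O(1/k)$, and we do not improve the upper bound of [8] for $r<3k$.

**1.1 Relation to previous work.** Deshpande, Rademacher, Vempala and Wang [5] introduced volume sampling and proved $\rho(k,k)=k+1$. Deshpande and Vempala [6] gave a lower bound of order $k/\varepsilon$ on the number of columns when the approximation must have rank $k$. In that model, Boutsidis, Drineas and Magdon-Ismail [2] showed that about $2k/\varepsilon$ columns suffice. Guruswami and Sinop [8] analyzed volume sampling for every $r\ge k$, and showed that the example of [6] needs $k/\varepsilon$ columns even when their full span is used.

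| Paper | Number of columns | Bound | Range |
|---|---|---|---|
| This work | $\lceil k/\varepsilon+O(\varepsilon k^2)\rceil$ | Upper | $\varepsilon\le1/k$ |
| This work | $\lceil k/\varepsilon+k-1-\Omega(1/\varepsilon)\rceil$ | Upper | $1/k\le\varepsilon\le1/3$ |
| This work | $k/\varepsilon+\Omega(\min\{k,\varepsilon k^2\})$ | Lower | $\varepsilon\le1$ |
| [8] | $\lceil k/\varepsilon\rceil+k-1$ | Upper | all $\varepsilon$ |
| [2] | $(2+o(1))k/\varepsilon$ | Upper | $\varepsilon\to0$ |
| [6, 8] | $k/\varepsilon$ | Lower | all $\varepsilon$ |

Figure 1: Number of columns for ratio $1+\varepsilon$, with $k\ge2$.

Dereziński, Khanna and Mahoney [3] obtained better ratios under assumptions on the spectrum. Theorem 1.1 makes no such assumption.

Avron and Boutsidis [1] and Osinsky [11] connected column reconstruction to the choice of a submatrix with a small pseudoinverse, and our lower bounds use that connection. Kozyrev and Osinsky [10] give a recent account of the submatrix problem. It is a form of optimal experimental design, where rounding a fixed design to $r$ points is known to lose a relative $O(r^{-2})$ in efficiency [12]. This suggests the dependence on $r$ in (1.1). However, it presumes uncorrelated errors and repeatable observations, and the columns of an arbitrary matrix provide neither.

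**1.2 Our Techniques.** Let $V$ hold the top $k$ right singular vectors of $X$, with rows $v_i^T$, and let $E=X-X_{(k)}$. As in [2], we look for a matrix $Z$ with $r$ nonzero rows such that $V^TZ=I$ and $\|EZ\|_F$ is small. Independent leverage-score sampling gives $\mathbb E\|EZ\|_F^2\le(k/r)\|E\|_F^2$, but satisfies $V^TZ=I$ only on average. The deficiency is the cost of repairing this equation.

We reduce that cost by *balancing* the sample. The matrices $v_iv_i^T$ lie in a space of dimension at most $k^2$, so for $r\gg k^2$ their sample average can be made far more accurate than under independent sampling. Balanced sampling is a standard idea in statistics [7], and the form of our variance bound follows the ridge-regression bound of Harshaw, Sävje, Spielman and Zhang [9] for the Gram–Schmidt walk. Their bound multiplies the residual variance by a factor greater than one, which would spoil our leading term $k/r$. Section 3 proves the version we need, with factor exactly one.

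In Section 4 we draw two balanced samples and let each repair the other. This use of sample splitting keeps both selection problems quadratic, and handles large $r$. Section 5 treats $r=O(k^2)$. There, either volume sampling already beats its worst-case bound, or the residual columns are nearly orthogonal on average and we can thin a larger balanced sample. Section 6 proves the lower bounds. The main one uses $\binom k2$ directions that should each be chosen half a time.

## 2 Preliminaries and Notation

All constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute. From now on, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_2$ is the spectral norm. Standard basis vectors are written $e_i$.

For a distribution $\mu$ on $[n]$ and a vector-valued function $h$ on its support, put $\mu(h)=\sum_i\mu(i)h(i)$ and $\operatorname{Var}_\mu(h)=\min_a\mu(\|h-a\|^2)$. Note that $\operatorname{Var}_\mu(h)$ is concave in $\mu$. Matrix-valued functions are treated as vector-valued.

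In proving upper bounds we may assume $\operatorname{rank}X>r$, since otherwise $r$ columns span all the others. We normalize so that
$$V^TV=I_k,\qquad E=X-XVV^T,\qquad EV=0,\qquad\|E\|=1,$$
and we write $E_i$ for the $i$th column of $E$.

**Lemma 2.1.** *Suppose $V^TZ=I$ and the nonzero rows of $Z$ lie in $C$. Then $XZV^T$ has rank at most $k$, its columns lie in the span of $X_C$, and $\|X-XZV^T\|^2=1+\|EZ\|^2$.*

*Proof.* The first two claims are immediate. Also $X-XZV^T=E-EZV^T$, and these two terms are orthogonal because $EV=0$. ∎

Let $\mathbb S_j$ be the $j$th elementary symmetric polynomial. On a symmetric matrix it is evaluated at the eigenvalues. For $\sigma\in\mathbb R_{\ge0}^p$ with $\mathbb S_j(\sigma)>0$, put $Q_j(\sigma)=\mathbb S_{j+1}(\sigma)/\mathbb S_j(\sigma)$. Then
$$Q_j(\sigma)\le Q_{j-1}(\sigma\setminus\sigma_i)\quad(j\ge1),\qquad Q_j(\sigma)\le\frac{p-j}{(j+1)p}\sum_i\sigma_i.\tag{2.1}$$
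The first inequality follows by expanding in $\sigma_i$ and using Newton's inequality $\mathbb S_{j+1}\mathbb S_{j-1}\le\mathbb S_j^2$. The second follows from Schur-concavity of $Q_j$ [8, Theorem 3.1].

*Volume sampling* chooses an $r$-set $C$ with probability proportional to $\det(X_C^TX_C)$. If $\sigma$ is the spectrum of $X^TX$, then [5, 8]
$$\mathbb E\|X_C^\perp X\|^2=(r+1)Q_r(\sigma).\tag{2.2}$$

We also use three published results.

**Fact 2.2** (dual-set spectral–Frobenius sparsification [2]). *For $k<t\le n$, one can compute in deterministic polynomial time a nonnegative diagonal matrix $S$, with at most $t$ nonzero entries, such that $V^TSV\succeq(1-\sqrt{k/t})^2I$ and $\|ES^{1/2}\|\le\|E\|$.*

**Fact 2.3** (matrix Freedman inequality [13]). *Suppose a martingale of symmetric $k\times k$ matrices has increments $\xi_j$ with $\|\xi_j\|_2\le b$ and $\sum_j\mathbb E[\xi_j^2\mid\text{past}]\preceq vI$ almost surely. Then*
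$$\Pr\Big[\big\|\textstyle\sum_j\xi_j\big\|_2\ge\tau\Big]\le2k\exp\left(-\frac{\tau^2/2}{v+b\tau/3}\right).$$

**Fact 2.4** ([14, Theorems 4.6.1 and 6.2.1]). *If $U$ is an $N\times k$ matrix of independent uniform signs and $N\ge k$, then $\|U^TU/N-I\|_2=O(\sqrt{k/N})$ with probability at least $3/4$. If $y$ is a vector of independent uniform signs, $\Pi$ is an orthogonal projection of rank at most $k$, and $0<\eta\le1$, then*
$$\Pr[y^T\Pi y<\operatorname{rank}\Pi-\eta k]\le2e^{-\Omega(\eta^2k)}.$$

## 3 Bound on the variance of a balanced sample

The following procedure draws indices one at a time, with repetitions allowed. After each draw it tilts the distribution to compensate for the value of $g$ just seen.

**Algorithm 1** `Balanced-Sample`$(\mu,g,t)$.

**Input:** A distribution $\mu$, a function $g$ with $\|g(i)\|\le\gamma$ for some $\gamma>0$, and an integer $t\ge2$.

**Output:** Indices $i_1,\dots,i_t$.

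**Procedure:** Set $\nu\leftarrow\mu$. For $\ell=t-1,\dots,0$:

1. Let $\bar g=g-\nu(g)$ and $\Sigma=\nu(\bar g\bar g^T)$.
2. Draw $i\sim\nu$ and output it.
3. Replace $\nu$ by $\nu'$, where $\nu'(x)=\nu(x)\big(1-\bar g(x)^T(\ell\Sigma+4\gamma^2I)^{-1}\bar g(i)\big)$.

Since $\|\bar g\|\le2\gamma$, the new weights are nonnegative. Since $\nu(\bar g)=0$, they sum to one and satisfy $\mathbb E\nu'=\nu$. For any function $h$, write $\hat h=\frac1t\sum_jh(i_j)$.

**Lemma 3.1.** *For every vector-valued $h$ and every matrix $A$ of compatible size, we have $\mathbb E\hat h=\mu(h)$ and*
$$\mathbb E\|\hat h-\mu(h)\|^2\le\frac{\operatorname{Var}_\mu(h-Ag)}t+\frac{18\gamma^2\|A\|^2}{t^2}.\tag{3.1}$$
*Given $h$ and a vector $w$, one can find indices in deterministic polynomial time for which $\|w+\hat h-\mu(h)\|^2$ is at most $\|w\|^2$ plus the right side of (3.1).*

*Proof.* Let $Y$ be the sum of $h$ over the indices drawn so far, plus $\nu(h)$ times the number of remaining draws. It starts at $t\mu(h)$ and ends at $t\hat h$. In round $\ell$ its increment is
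$$\xi=h(i)-\nu(h)-B_\ell\bar g(i),\qquad B_\ell=\ell\,\nu(h\bar g^T)(\ell\Sigma+4\gamma^2I)^{-1}.\tag{3.2}$$
Thus $Y$ is a martingale, and the conditional second moment of $\xi$ is $\operatorname{Var}_\nu(h-B_\ell g)$.

Define $\Phi_{-1}=0$ and, for $\ell\ge0$,
$$\Phi_\ell(\nu)=\operatorname{Var}_\nu(h)+\min_B\big\{\ell\operatorname{Var}_\nu(h-Bg)+4\gamma^2\|B\|^2\big\}.$$
This function is concave in $\nu$, and the minimum is attained at $B_\ell$. For $\ell\ge1$, Jensen's inequality and the choice $B=B_\ell$ in $\Phi_{\ell-1}$ give
$$\mathbb E\big[\|\xi\|^2+\Phi_{\ell-1}(\nu')\big]\le\operatorname{Var}_\nu(h-B_\ell g)+\Phi_{\ell-1}(\nu)\le\Phi_\ell(\nu).\tag{3.3}$$
The same holds for $\ell=0$, because $B_0=0$. Summing over rounds yields $t^2\,\mathbb E\|\hat h-\mu(h)\|^2\le\Phi_{t-1}(\mu)$.

Put $f=h-Ag$, and bound $\Phi_{t-1}(\mu)$ using $B=\frac t{t-1}A$. The cross terms cancel:
$$\operatorname{Var}_\mu(f+Ag)+(t-1)\operatorname{Var}_\mu\Big(f-\frac{Ag}{t-1}\Big)=t\operatorname{Var}_\mu(f)+\frac t{t-1}\operatorname{Var}_\mu(Ag).$$
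The last term is at most $2\gamma^2\|A\|^2$, and $4\gamma^2\|B\|^2\le16\gamma^2\|A\|^2$. This proves (3.1).

For the deterministic version, choose in each round the index in the support of $\nu$ that minimizes the new value of $\|tw+Y-t\mu(h)\|^2+\Phi_{\ell-1}(\nu')$. By (3.3) and $\mathbb E\xi=0$, this quantity never increases. ∎

**Lemma 3.2.** *Suppose $g(i)=u_iu_i^T$, where $u_i\in\mathbb R^k$, $\|u_i\|^2\le2$ and $\mu(g)=I/k$. Take $\gamma=2$. If $t\ge k^2$ and $t$ exceeds an absolute constant, then $\Pr[\|k\hat g-I\|_2>1/2]\le t^{-4}$.*

*Proof.* Use the martingale $Y$ with $h=g$, stopped when $\|Y-(t/k)I\|_2$ first exceeds $t/(2k)$. By (3.2), $\xi=(I-B_\ell)\bar g(i)$, where $I-B_\ell$ is a symmetric contraction commuting with $\Sigma$. Hence $\|\xi\|\le4$, and the covariance of $\xi$ is at most $\Sigma$.

So every linear functional of $\xi$ has second moment at most that of the same functional of $g(i)$. Regard $\xi$ as a symmetric matrix and apply this to the coordinates of $\xi z$, for each $z\in\mathbb R^k$. Before stopping, we obtain
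$$\mathbb E[\xi^2\mid\text{past}]\preceq\nu(g^2)\preceq2\nu(g)\preceq\frac{2Y}{\ell+1}\preceq\frac{3t}{k(\ell+1)}I.$$
Apply Fact 2.3 with $b=4$, $v=3t(1+\ln t)/k$ and $\tau=t/(2k)$. The probability of stopping is at most $2k\exp(-\Omega(t/(k\ln t)))$. Since $k\le\sqrt t$, this is at most $t^{-4}$ for large $t$. ∎

## 4 Bounds on column reconstruction with many columns

We first describe how to repair a sample. Let $T\in\mathbb R^{k\times k}$, and suppose $\mu(i)>0$ whenever $v_i^TT\ne0$. Define
$$z(i)=\frac{e_iv_i^TT}{\mu(i)},\qquad\text{so that}\qquad\mu(z)=VT.\tag{4.1}$$
Suppose we already have $Z_0$ with $V^TZ_0=I$. Put $K=EZ_0$ and $h=(E-KV^T)z$. Since $\mu(h)=-KT$, the *repaired sample* $Z^*=\hat z+Z_0(T-V^T\hat z)$ satisfies
$$V^TZ^*=T,\qquad EZ^*=\hat h-\mu(h).\tag{4.2}$$
It uses only the sampled rows and the nonzero rows of $Z_0$.

**Lemma 4.1.** *Let $k\ge2$ and $n\ge4k$. For every $T\in\mathbb R^{k\times k}$, one can compute in deterministic polynomial time a matrix $Z^*$ with at most $5k$ nonzero rows such that $V^TZ^*=T$ and $\|EZ^*\|^2\le5\|T\|^2/k$.*

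*Proof.* Assume $T\ne0$. Take $S$ from Fact 2.2 with $t=4k$, and let $Z_0=SV(V^TSV)^{-1}$. Then
$$\|K\|\le\|ES^{1/2}\|\,\|S^{1/2}V(V^TSV)^{-1}\|_2\le2.$$
For $\mu(i)=\|v_i^TT\|^2/\|T\|^2$, we get $\operatorname{Var}_\mu(h)\le\|E-KV^T\|^2\|T\|^2\le5\|T\|^2$. Apply the deterministic part of Lemma 3.1 with $t=k$, $g=0$, $A=0$ and $w=0$, and use (4.2). ∎

**Theorem 4.2.** *There are absolute constants $a_0,a_1$ with the following property. If $k\ge2$ and $r\ge a_0k^2$, one can compute in deterministic polynomial time a matrix $Z$ with at most $r$ nonzero rows such that*
$$V^TZ=I,\qquad\|EZ\|^2\le\frac kr+a_1\frac{k^4}{r^3}.$$

*Proof.* Assume $a_0\ge20$. The implicit constants below do not depend on $a_0$. Put $t_1=\lfloor r/2\rfloor$ and $\alpha=t_1/r\in[1/3,1/2]$.

*The first sample.* Use (4.1) with $T=I$ and $\mu(i)=\|v_i\|^2/k$, and put $g=V^Tz$. Then $\|g(i)\|=\operatorname{Tr}g(i)=k$ and $\operatorname{Var}_\mu(Ez)\le k$. Apply the deterministic part of Lemma 3.1 with $t=t_1$, $w=0$ and
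$$h=\big(Ez,\sqrt{5/r}\,g\big),\qquad Ag=\big(0,\sqrt{5/r}\,g\big),\qquad\|A\|^2=5k^2/r.$$
Write $Z_1=\hat z$, $V^TZ_1=I+\Delta$ and $d=\|\Delta\|^2$. The matrix $\Delta$ is symmetric with trace zero, and
$$\|EZ_1\|^2+\frac{5d}r\le\frac k{t_1}+O\Big(\frac{k^4}{r^3}\Big).\tag{4.3}$$
In particular, $\|EZ_1\|^2=O(k/r)$ and $d=O(k)$.

*The matrix used for repair.* If $d\le1/4$, put $Z_0=Z_1(I+\Delta)^{-1}$ and $t_0=0$. Otherwise put $Z_0=Z_1-Z^*$ and $t_0=5k$, where $Z^*$ comes from Lemma 4.1 with target $\Delta$. In both cases $V^TZ_0=I$, and $Z_0$ uses at most $t_0$ new rows. With $K=EZ_0$,
$$t_0\le20kd,\qquad\|K\|^2=O\Big(\frac kr+\frac dk\Big).\tag{4.4}$$

*The second sample.* There remain $t_2=r-t_1-t_0\ge r/4$ rows. Now use (4.1) with
$$T=(1-\alpha)I-\alpha\Delta,\qquad\mu(i)=\frac{p_i}\tau,\qquad p_i=\|Tv_i\|^2+\|\alpha\Delta v_i\|^2.$$
Because $\operatorname{Tr}\Delta=0$, the normalizing constant is
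$$\tau=(1-\alpha)^2k+2\alpha^2d=O(k).$$
The identity $(1-\alpha)v_i=Tv_i+\alpha\Delta v_i$ gives $\|v_i\|\le3\sqrt{p_i}$. Hence $g=V^Tz$ satisfies $\|g(i)\|\le3\tau$. Also $\operatorname{Var}_\mu(Ez)\le\tau\sum_i\|E_i\|^2=\tau$.

Apply the deterministic part of Lemma 3.1 with $t=t_2$, $h=Ez-Kg$ and $w=\alpha EZ_1$. Take $A$ to be the map $g\mapsto-Kg$, for which $\|A\|^2=k\|K\|^2$. Let $Z_2$ be the repaired sample, and set $Z=\alpha Z_1+Z_2$. This matrix has at most $r$ nonzero rows. By (4.2), $V^TZ=\alpha(I+\Delta)+T=I$ and
$$\|EZ\|^2\le\alpha^2\|EZ_1\|^2+\frac\tau{t_2}+O\Big(\frac{k^3\|K\|^2}{r^2}\Big).$$

Since $r-t_1=(1-\alpha)r$, (4.3) and (4.4) bound the three terms as follows:
$$\begin{aligned}
\alpha^2\|EZ_1\|^2&\le\frac{\alpha k}r-\frac{5\alpha^2d}r+O\Big(\frac{k^4}{r^3}\Big),\\
\frac\tau{t_2}=\frac\tau{r-t_1}+O\Big(\frac{\tau t_0}{r^2}\Big)&\le\frac{(1-\alpha)k}r+\frac{4\alpha^2d}r+O\Big(\frac{k^2d}{r^2}\Big),\\
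\frac{k^3\|K\|^2}{r^2}&=O\Big(\frac{k^4}{r^3}+\frac{k^2d}{r^2}\Big).
\end{aligned}$$
Therefore
$$\|EZ\|^2\le\frac kr+O\Big(\frac{k^4}{r^3}\Big)-\frac dr\Big(\frac19-O\Big(\frac{k^2}r\Big)\Big).$$
The last parenthesis is nonnegative once $a_0$ is large enough. ∎

## 5 Bounds on column reconstruction with fewer columns

Put $s=r-k$ and $\beta=\|EE^T\|^2$. If $\beta$ is not too small, volume sampling already gives a saving.

**Lemma 5.1.** *If $s\ge1$ and $\beta\ge\delta^2/s^2$, where $0<\delta\le1$, then volume sampling satisfies*
$$\mathbb E\|X_C^\perp X\|^2\le1+\frac{k-\delta^2/2}{s+1}.$$

*Proof.* Let $\lambda$ be the spectrum of $X^TX$ with its $k$ largest entries removed. Then $\sum_j\lambda_j=1$ and $\sum_j\lambda_j^2=\beta$. By (2.1) and (2.2), the expected error is at most $(r+1)Q_s(\lambda)$.

The inequality $s\,\mathbb S_s\le\mathbb S_1\mathbb S_{s-1}$, applied to $\lambda\setminus\lambda_j$, gives $\mathbb S_s(\lambda)\ge(1+s\lambda_j)\mathbb S_s(\lambda\setminus\lambda_j)$. Consequently,
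$$(s+1)Q_s(\lambda)=\sum_j\lambda_j\frac{\mathbb S_s(\lambda\setminus\lambda_j)}{\mathbb S_s(\lambda)}\le\sum_j\frac{\lambda_j}{1+s\lambda_j}\le1-\frac{s\beta}{1+s\sqrt\beta}\le1-\frac{\delta^2}{2s}.$$
Multiply by $(r+1)/(s+1)$ and use $r+1\ge s$. ∎

For small $\beta$ we first select $R>r$ columns and then thin them. The thinning step is a variant of known volume sampling estimates [1, 4, 8].

**Lemma 5.2.** *Let $R>r\ge k$, $\tilde V\in\mathbb R^{R\times k}$ and $\tilde E\in\mathbb R^{m\times R}$. Suppose $M=\tilde V^T\tilde V$ is invertible, and put*
$$K=\tilde E\tilde VM^{-1},\qquad F=\tilde E-K\tilde V^T,\qquad\theta=\frac{R-r}{(R-k)(s+1)}.$$
*There is a matrix $Z$ with at most $r$ nonzero rows such that $\tilde V^TZ=I$ and*
$$\|\tilde EZ\|^2\le\|K\|^2+\theta\operatorname{Tr}(M^{-1})\|F\|^2.\tag{5.1}$$

*Proof.* We have $F\tilde V=0$, and $\tilde EZ=K+FZ$ whenever $\tilde V^TZ=I$. For $L>0$, let
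$$A=\begin{pmatrix}LM^{-1/2}\tilde V^T\\F\end{pmatrix},\qquad Y=\begin{pmatrix}LM^{-1/2}\\-K\end{pmatrix}.$$
Then $AA^T=\operatorname{diag}(L^2I_k,FF^T)$. If $\operatorname{rank}A\le r$, some $Z$ with at most $r$ nonzero rows satisfies $AZ=A\tilde VM^{-1}$. It has $\tilde V^TZ=I$ and $FZ=0$, so we are done.

Otherwise, volume sample $r$ columns of $A$. Let $\phi$ be the spectrum of $AA^T$, with the $k$ eigenvalues of the first block listed first. For a vector $y$ written in a corresponding eigenbasis,
$$\sum_C\det(A_C^TA_C)\|A_C^\perp y\|^2=\mathbb S_{r+1}(AA^T+yy^T)-\mathbb S_{r+1}(AA^T)=\sum_iy_i^2\,\mathbb S_r(\phi\setminus\phi_i).$$
Thus $\mathbb EA_C^\perp$ is diagonal in this basis, with entries $\mathbb S_r(\phi\setminus\phi_i)/\mathbb S_r(\phi)\le1$. By (2.1) and $\operatorname{rank}F\le R-k$, each of the first $k$ entries is at most
$$L^{-2}Q_{r-1}(\phi\setminus\phi_i)\le L^{-2}Q_s(FF^T)\le L^{-2}\theta\|F\|^2.$$
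So $\mathbb E\|A_C^\perp Y\|^2$ is at most the right side of (5.1). The same bound therefore holds for
$$\|AZ_L-Y\|^2=L^2\|M^{-1/2}(\tilde V^TZ_L-I)\|^2+\|K+FZ_L\|^2$$
for some $Z_L$ supported on $r$ rows.

Let $L\to\infty$ along a sequence on which this support is fixed. The pairs $(\tilde V^TZ_L,FZ_L)$ are bounded, so a subsequence converges, and the first component of its limit is $I$. The pairs attainable on a fixed support form a linear subspace, which is closed. Hence the limit is attained by some $Z$ on that support. ∎

**Theorem 5.3.** *For every integer $\Lambda$ above an absolute constant, all $k\ge2$ and all $3k\le r<\Lambda k^2$,*
$$\rho(k,r)\le1+\frac{k-1/(2\Lambda^2)}{r-k+1}.$$

*Proof.* Put $\delta=1/\Lambda$ and $R=\Lambda k^2$. By Lemma 5.1 we may assume $\beta<\delta^2/s^2$. Define
$$\mu(i)=\frac12\Big(\frac{\|v_i\|^2}k+\|E_i\|^2\Big),\qquad u_i=\frac{v_i}{\sqrt{k\mu(i)}},\qquad w_i=\frac{E_i}{\sqrt{\mu(i)}}.$$
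Then $\|u_i\|^2+\|w_i\|^2=2$ on the support of $\mu$, and
$$\mu(uu^T)=I/k,\qquad\mu(wu^T)=0,\qquad\mu(ww^T)=EE^T.$$

Run `Balanced-Sample` with $g=uu^T$, $\gamma=2$ and $t=R$. Let $S$ be the $n\times R$ matrix whose $j$th column is $e_{i_j}/\sqrt{R\mu(i_j)}$. Set
$$\tilde V=S^TV,\qquad\tilde E=ES,\qquad M=\tilde V^T\tilde V=k\hat g=I+\Delta.$$
If $Z$ is given by Lemma 5.2, then $SZ$ satisfies the hypothesis of Lemma 2.1 with at most $r$ nonzero rows. It therefore suffices to find an outcome for which the right side of (5.1), denoted $B$, is at most $(k-\delta^2/2)/(s+1)$.

*Moments.* Let $b(i)=\|w_i\|^2-1=1-\|u_i\|^2$, so that $\mu(b)=0$, and put $\zeta=\mu(b^2)$. Write
$$R\tilde E^T\tilde E=I+G+N,\qquad\Gamma=\tilde V^T(G+N)\tilde V,$$
where $G=\operatorname{diag}(b(i_j))$ and $N$ has zero diagonal. By unbiasedness,
$$\mathbb E\operatorname{Tr}(\tilde V^TG\tilde V)=k\mu(b(1-b))=-k\zeta,\qquad\mathbb E\|G\tilde V\|^2=k\mu(b^2\|u\|^2).$$
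For every $h$, Lemma 3.1 with $A=0$ and unbiasedness for $\|h\|^2$ give
$$\mathbb E\sum_{j\ne l}\langle h(i_j),h(i_l)\rangle\le R^2\|\mu(h)\|^2.$$
Taking $h=wu^T$ shows $\mathbb E\operatorname{Tr}(\tilde V^TN\tilde V)\le0$, and taking $h=ww^T$ bounds $\mathbb E\|N\|^2$. Finally, apply Lemma 3.1 with $h=g$ and $A$ the identity. Altogether, $\mathbb E\Delta=0$ and
$$\mathbb E\|\Delta\|^2\le72\delta^2,\quad\mathbb E\operatorname{Tr}\Gamma\le-k\zeta,\quad\mathbb E\|G\tilde V\|^2\le2k\zeta,\quad\mathbb E\|N\|^2\le R^2\beta.\tag{5.2}$$

*Expansion of $B$.* Work on the event $\mathcal G=\{\|\Delta\|_2\le1/2\}$. We have
$$RK^TK=M^{-1}(M+\Gamma)M^{-1},\qquad\|F\|^2=\|\tilde E\|^2-\operatorname{Tr}(K^TKM),\qquad\|\tilde E\|^2=1-\frac{\operatorname{Tr}\Delta}k.$$
Substituting into (5.1) gives
$$B=\operatorname{Tr}(M^{-1})\Big(\kappa-\frac{\theta\operatorname{Tr}\Delta}k\Big)+\frac{\operatorname{Tr}(\Gamma P)}R,$$
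where
$$\kappa=\frac1R+\theta\Big(1-\frac kR\Big)=\frac{R-k+1}{R(s+1)},\qquad P=M^{-2}-\theta\operatorname{Tr}(M^{-1})M^{-1}.$$
Since $r\ge3k$, both $\kappa$ and $\theta$ are at most $1/(s+1)\le1/(2k)$.

On $\mathcal G$ we have $\|M^{-1}-I\|\le2\|\Delta\|$, $\|M^{-2}-I\|\le6\|\Delta\|$ and $\|\tilde V\|_2^2\le3/2$. These give
$$\|P-(1-\theta k)I\|\le9\|\Delta\|,\qquad\|\Gamma\|\le2\big(\|G\tilde V\|+\|N\|\big).$$
Also $\operatorname{Tr}M^{-1}=k-\operatorname{Tr}\Delta+\operatorname{Tr}(\Delta^2M^{-1})$, $(\operatorname{Tr}\Delta)^2\le k\|\Delta\|^2$ and $|\operatorname{Tr}\Delta|\le k/2$. Thus $B\le B'$ on $\mathcal G$, where
$$B'=k\kappa-(\kappa+\theta)\operatorname{Tr}\Delta+\frac{4\|\Delta\|^2}{s+1}+\frac{(1-\theta k)\operatorname{Tr}\Gamma}R+\frac{18\|\Delta\|(\|G\tilde V\|+\|N\|)}R.$$

*Choosing an outcome.* The quantity $B'$ is defined on every outcome. By (5.2), $1-\theta k\ge1/2$ and Cauchy–Schwarz,
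$$\mathbb EB'\le k\kappa+O\Big(\frac{\delta^2}s\Big)+\frac{-k\zeta/2+O(\delta\sqrt{k\zeta})}R+O(\delta\sqrt\beta)\le k\kappa+O\Big(\frac{\delta^2}s\Big).$$
On every outcome, $\|\tilde V\|^2\le2k$, $\|G\|_2\le1$ and $\|N\|\le2R$, so $|B'|=O(k^2)$. By Lemma 3.2, $\mathcal G$ fails with probability at most $R^{-4}$. Conditioning on $\mathcal G$ therefore changes $\mathbb EB'$ by $O(R^{-3})=O(\delta^2/s)$.

Since $k(k-1)/R\ge\delta/2$, we have $k\kappa\le(k-\delta/2)/(s+1)$. So some outcome in $\mathcal G$ has
$$B\le\frac{k-\delta/2+O(\delta^2)}{s+1},$$
which is at most $(k-\delta^2/2)/(s+1)$ for large $\Lambda$. ∎

*Proof of Theorem 1.1.* Fix $\Lambda\ge\max\{a_0,4a_1\}$ for which Theorem 5.3 holds, and let $c=1/(3\Lambda^2)$.

If $r\ge\Lambda k^2$, use Theorem 4.2 and Lemma 2.1. They give (1.2), together with the rank and algorithmic claims, because
$$\frac kr+\frac{a_1k^4}{r^3}\le\frac k{r-a_1k^3/r},\qquad\frac{a_1k^3}r\le\frac{k-1}{1+r/(4a_1k^2)}\le\frac{k-1}{1+cr/k^2}.$$

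If $3k\le r<\Lambda k^2$, Theorem 5.3 gives $r-D(k,r)\ge(s+1)\big(1+\frac1{2\Lambda^2k}\big)$. As $s+1\ge2r/3$,
$$D(k,r)\le k-1-\frac{cr}k\le(k-1)\Big(1-\frac{cr}{k^2}\Big)\le\frac{k-1}{1+cr/k^2}.\qquad∎$$

## 6 Lower bounds for column selection

We begin with a weighted form of the reduction used in [1, 11]. For vectors $u_1,\dots,u_N\in\mathbb R^k$, write $M(x)=\sum_ix_iu_iu_i^T$.

**Lemma 6.1.** *Let $\mu$ be a distribution on $[N]$ such that $W=M(\mu)$ is positive definite. Then*
$$\rho(k,r)\ge1+\min_x\operatorname{Tr}\big(WM(x)^{-1}\big),$$
*where $x$ ranges over nonnegative integer vectors with sum $r$. The trace is taken to be $+\infty$ if $M(x)$ is singular.*

*Proof.* Let $U$ have $n$ columns taken from the $u_i$, with frequencies tending to $\mu$ as $n\to\infty$. Form $X$ by stacking $U$ on $\sqrt\delta I_n$. Then $\|X-X_{(k)}\|^2=(n-k)\delta$. If $C$ contains $x_i$ copies of $u_i$ and $j\notin C$, then
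$$\|X_C^\perp X_j\|^2=\delta+\min_a\big(\|U_j-U_Ca\|^2+\delta\|a\|^2\big)=\delta\big(1+U_j^T(M(x)+\delta I)^{-1}U_j\big).$$
Sum over $j$, let $n\to\infty$, and then let $\delta\to0$. Both limits commute with the minimum, since there are finitely many $x$. ∎

The next lemma gives unit vectors that represent a multiple of the identity with fractional weights, but cannot come close with integer weights.

**Lemma 6.2.** *Let $q\ge2$ be an integer and let $p\ge q/4$. There are unit vectors $u_i\in\mathbb R^q$ and positive weights $a_i$ such that $M(a)=pI$, while every integer vector $x$ satisfies*
$$\|M(x)-pI\|\ge\frac{\sqrt{q(q-1)}}{12}.$$

*Proof.* Let $\mathbf 1$ be the all-ones vector and $J=\mathbf 1\mathbf 1^T$. For $i<j$, take $w_{ij}=(e_i-e_j)/\sqrt2$ with weight $1/2$. These vectors contribute $(qI-J)/4$.

The remainder $(p-q/4)I+J/4$ is positive semidefinite, with diagonal entries $p_0=p-(q-1)/4>0$. It equals $p_0(\alpha I+\beta J)^2$ for some $\alpha\ge0$ and $\beta>0$. Add the unit vectors $f_i=\alpha e_i+\beta\mathbf 1$, each with weight $p_0$. Now $M(a)=pI$.

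For integer $x$, we can write
$$H=M(x)-pI=\sum_{i<j}y_{ij}w_{ij}w_{ij}^T+\sum_iz_if_if_i^T,\qquad|y_{ij}|\ge\frac12.$$
Put $\psi=(\alpha I+\beta J/2)z$. The second sum equals $\alpha^2\operatorname{diag}(z)+H_0$, where $H_0=\beta(\psi\mathbf 1^T+\mathbf 1\psi^T)$. Since each $w_{ij}$ is orthogonal to $\mathbf 1$,
$$\sqrt q\,\|H\|\ge\|H\mathbf 1\|=(\alpha+\beta q)\|(\alpha I+\beta J)z\|\ge\beta q\|\psi\|.$$
Hence $\|H_0\|\le2\beta\sqrt q\|\psi\|\le2\|H\|$. The off-diagonal entries of $H-H_0$ are $-y_{ij}/2$, so
$$\frac{\sqrt{q(q-1)}}4\le\|H-H_0\|\le3\|H\|.\qquad∎$$

*Proof of (1.3).* Put $p=r/k$ and $q=\min\{k,\lfloor4p\rfloor\}\ge2$. Place the vectors of Lemma 6.2 in each of $\lfloor k/q\rfloor$ disjoint coordinate blocks. For each unused coordinate, add its basis vector with weight $p$. The weights sum to $r$, and dividing them by $r$ gives a distribution with $W=I/k$.

Let $x$ be as in Lemma 6.1, with $M(x)=p(I+\Delta)$ invertible. All the vectors have unit length, so $\operatorname{Tr}\Delta=0$ and
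$$r\operatorname{Tr}\big(WM(x)^{-1}\big)=k+\operatorname{Tr}\big(\Delta^2(I+\Delta)^{-1}\big).$$
The matrix $\Delta$ is block diagonal. A block of Frobenius norm $d$ contributes at least $d^2/(1+d)$ to the last trace, and this expression increases with $d$. Each $q\times q$ block has $d\ge d_0$, where $d_0=\sqrt{q(q-1)}/(12p)\le1/3$. It therefore contributes at least $\frac34d_0^2\ge q^2/(384p^2)$.

There are at least $k/(2q)$ such blocks, for a total of at least $kq/(768p^2)$. Since $q\ge\min\{k,p\}$, Lemma 6.1 gives (1.3). ∎

*Proof of the second part of Theorem 1.2.* It suffices to prove $D(k,r)\ge(1-5\eta)k$ for $0<\eta\le1/8$. We will choose a large integer $L=L(\eta)$ and then a small $c_\eta$. The hypothesis $k\le r\le c_\eta k^2$ lets us assume $k\ge1/\eta$.

Let $N=Lr$, and let $U$ be an $N\times k$ matrix of independent uniform signs, with columns $y_1,\dots,y_k$. Take the $u_i$ to be the rows of $U/\sqrt k$, with $\mu$ uniform. Then $W=(I+\Delta_0)/k$, where $\Delta_0$ has zero diagonal and $\mathbb E\|\Delta_0\|^2\le k^2/N$. By Markov's inequality and Fact 2.4, with probability at least $1/2$,
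$$\|\Delta_0\|\le\frac{2k}{\sqrt{Lr}},\qquad\|\Delta_0\|_2=O(L^{-1/2}).\tag{6.1}$$
In particular, $W$ is then positive definite for large $L$.

Fix $x$ as in Lemma 6.1, and put $G=\operatorname{diag}(x)$. The matrix $A=(k/r)M(x)$ is the Gram matrix of the unit vectors $a_j=G^{1/2}y_j/\sqrt r$. Let $\pi_j$ be the squared length of the projection of $a_j$ onto the span of the others. If $A$ is invertible, then $(A^{-1})_{jj}=1/(1-\pi_j)$. Call $j$ *bad* if $\pi_j<(1-3\eta)k/r$.

Fix $\mathcal J\subset[k]$ of size $b=\lceil\eta k\rceil\le2\eta k$, and condition on the columns outside $\mathcal J$. If the corresponding $a_j$ are dependent, then $A$ is singular. Otherwise let $\Pi$ be the projection onto their span. This span is supported on coordinates where $x_i\ge1$, so $\Pi G\Pi\succeq\Pi$.

Thus the $k-b$ nonzero eigenvalues of $G^{1/2}\Pi G^{1/2}$ are all at least one, and this matrix dominates a projection $\Pi'$ of rank $k-b$. For $j\in\mathcal J$ we get $r\pi_j\ge y_j^T\Pi'y_j$, and these lower bounds are conditionally independent. Fact 2.4 and a union bound over $\mathcal J$ give
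$$\Pr[A\text{ is invertible and at least }b\text{ indices are bad}]\le4^ke^{-\Omega(\eta^3k^2)}.$$

There are at most $\binom{N+r}r\le(e(L+1))^r$ choices of $x$. For small $c_\eta$, we can therefore fix $U$ satisfying (6.1) such that every invertible $A$ has fewer than $\eta k$ bad indices. For each such $A$, the mean of the $\pi_j$ is at least $\pi=(1-4\eta)k/r$. By convexity,
$$F:=\operatorname{Tr}A^{-1}-k\ge\frac{k\pi}{1-\pi}\ge\frac{k^2}{2r}.\tag{6.2}$$

It remains to account for $\Delta_0$. Since $\operatorname{Tr}A=k$, we have $F=\sum_\lambda(1-\lambda)^2/\lambda$, summed over the eigenvalues of $A$. The part of $A^{-1}-I$ with $\lambda\ge1/2$ has squared Frobenius norm at most $2F$. The other part is positive semidefinite with trace at most $2F$. By (6.1) and (6.2),
$$\big|\operatorname{Tr}\big(\Delta_0(A^{-1}-I)\big)\big|\le\|\Delta_0\|\sqrt{2F}+2\|\Delta_0\|_2F=O(F/\sqrt L)\le\eta F$$
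for large $L$. As $\operatorname{Tr}\Delta_0=0$, it follows that
$$\operatorname{Tr}\big(WM(x)^{-1}\big)\ge\frac{k+(1-\eta)F}r\ge\frac{k/r}{1-(1-\eta)\pi}\ge\frac k{r-(1-5\eta)k}.$$
Lemma 6.1 completes the proof. ∎

*Proof of (1.1) and Corollary 1.3.* Write $D=D(k,r)$. The upper bound in (1.1) follows from Theorem 1.1 for $r\ge3k$, and from $D\le k-1$ otherwise. For the lower bound, either $D>r/2\ge k/2$, or
$$\rho(k,r)-1-\frac kr=\frac{kD}{r(r-D)}\le\frac{2kD}{r^2}$$
and (1.3) applies.

The inequality $\rho(k,r)\le1+\varepsilon$ is equivalent to $r\ge k/\varepsilon+D(k,r)$. For every $r\ge k/\varepsilon$, (1.1) gives $D(k,r)=O(\min\{k,\varepsilon k^2\})$. This proves the upper bound on $r(k,\varepsilon)$. By [8], $r(k,\varepsilon)<k/\varepsilon+k\le2k/\varepsilon$, so (1.1) at $r=r(k,\varepsilon)$ proves the lower bound. The exact value $k/\varepsilon+1$ follows from these two bounds.

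If $\varepsilon k\to\infty$, then $r(k,\varepsilon)=o(k^2)$, and Theorem 1.2 gives $r(k,\varepsilon)\ge k/\varepsilon+(1-o(1))k$, matching [8]. If instead $\varepsilon k\le a$ along a subsequence, then for large $k$ in that subsequence Theorem 1.1 gives
$$r(k,\varepsilon)\le\left\lceil\frac k\varepsilon+\frac k{1+c/a}\right\rceil,$$
so the additive term is not asymptotic to $k$. ∎
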